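# The null ideal or the continuum: a dichotomy for definable cofinal types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a definable quasi-order on the reals either contains a perfect set with no uncountable bounded subset, or is controlled by domination and slaloms. In the Solovay model this gives a dichotomy for all σ-directed sets of reals. In ZFC it shows that if Sacks forcing keeps the ground model cofinal in an analytic quasi-order, then so does every proper forcing with the Sacks property. In every set-forcing extension of $L$, no analytic quasi-order has cofinality strictly between $\mathrm{cof}(\mathcal N)$ and $\mathfrak c$. We also answer a question of He, Hrušák, Rojas-Rebolledo and Solecki on $F_\sigma$ ideals.

## 1. Introduction

A subset of a quasi-order $P$ is *bounded* if it has an upper bound in $P$. The least size of an unbounded set is $\mathrm{add}(P)$, and the least size of a cofinal set is $\mathrm{cof}(P)$.

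### Previous results

Many definable orders are controlled by the null ideal $\mathcal N$. The meager ideal $\mathcal M$ is Tukey below $\mathcal N$ (Bartoszyński, Raisonnier–Stern, Fremlin [Fr]). Every analytic P-ideal is Tukey below the summable ideal $\ell_1$ (Louveau–Veličković [LV], Todorcevic), and $\ell_1$ is equivalent to $\mathcal N$ up to countable unions [Fr]. Forcings with the Sacks property keep the ground model cofinal in analytic P-ideals [FS, Theorem 6.5]. See [Sk] for a survey. Other orders, such as the porosity ideals [Br], have additivity $\aleph_1$ and cofinality $\mathfrak c$.

A dichotomy between these two behaviours was known for special classes of $F_\sigma$ ideals. Hrušák, Rojas-Rebolledo and Zapletal [HRZ] proved one for fragmented ideals. He, Hrušák, Rojas-Rebolledo and Solecki [HHRS] proved that every flat ideal is either Tukey equivalent to $[\mathfrak c]^{<\omega}$ or Tukey below $\ell_1$. They asked whether this holds for all $F_\sigma$ ideals [HHRS, §5].

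Sakai and Tanno [ST] introduced a version of Tukey reducibility that works without choice. They write $D\preceq_{pT}E$ if there is a map $\pi$ from $D$ to the nonempty subsets of $E$ such that, for each $e\in E$, the set $\{d:\exists e'\le e\ (e'\in\pi(d))\}$ is bounded. In the Solovay model, and in $L(\mathbb R)$ under AD, they determined all reductions among five σ-directed sets: $(\omega^\omega,\le^*)$, $\mathcal M$, $\mathcal N$, $\omega_1$ and $[\omega^\omega]^\omega$. The last lies above every σ-directed order on $\omega^\omega$, and above $\omega_1$.

### New results

We prove a general dichotomy that uses only transitivity and definability.

Call $P$ **wide** if there is a map $g:2^\omega\to P$ under which every bounded set has countable preimage. For analytic $P$ in ZFC we require $g$ to be continuous. Equivalently, $P$ then contains a Cantor set with no uncountable bounded subset.

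For a nondecreasing unbounded $h\in\omega^\omega$, call $K\subseteq\omega^\omega$ **$h$-thin** if
$$|\{x{\restriction}h(n):x\in K\}|\le n+1\quad\text{for all }n.$$
A map $f:G\to P$, with $G\subseteq\omega^\omega$ a $G_\delta$ set, is **narrow** if for every compact $L\subseteq G$ there is $h$ such that $f[K]$ is bounded for every $h$-thin $K\subseteq L$. A subset of $P$ is **narrow** if it is contained in the range of a narrow map.

Thus a narrow set is bounded in two steps. The first, choosing $L$, belongs to $(\omega^\omega,\le^*)$. The second, choosing $K$, belongs to $\mathcal N$. Lemma 1.1 makes this precise.

**Theorem A** (Solovay model). Let $P$ be any σ-directed quasi-order on $\omega^\omega$.

1. Exactly one of the following holds: $P\equiv_{pT}[\omega^\omega]^\omega$, or $P$ is a union of $\omega_1$ narrow sets.
2. Exactly one of the following holds: $\omega_1\preceq_{pT}P$, or $P$ has a narrow cofinal subset.

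Up to $\equiv_{pT}$, this covers every σ-directed set with a cofinal subset that is an image of the reals. In particular it covers every σ-ideal with a Borel base.

**Theorem B** (ZFC). For an analytic quasi-order $P$, the following are equivalent.

1. $P$ is not wide.
2. Sacks forcing forces that $P\cap V$ is cofinal in $P$.
3. Every proper forcing with the Sacks property forces that $P\cap V$ is cofinal in $P$.

**Theorem C.** Suppose the universe is a set-forcing extension of $L[r]$ for a real $r$, or a proper forcing extension of a model of ZFC + CH. Then every analytic quasi-order $P$ satisfies
$$\mathrm{cof}(P)\le\mathrm{cof}(\mathcal N)\quad\text{or}\quad\mathrm{cof}(P)=\mathfrak c,$$
and also
$$\mathrm{add}(P)\le\aleph_1\quad\text{or}\quad\mathrm{add}(P)\ge\mathrm{add}(\mathcal N).$$

This applies to all Borel ideals on $\omega$, and to the least size of a dense subset of any Suslin forcing. Both bounds are attained by $(\ell_1,\subseteq^*)$. I do not know whether the hypothesis on the universe can be removed.

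These theorems rest on a local dichotomy, which also holds under determinacy.

**Theorem D.** Let $P$ be a quasi-order on $\omega^\omega$. In the Solovay model, and in ZF + DC + AD, exactly one of the following holds:

- $P$ is wide;
- every map $f:\omega^\omega\to P$ is narrow on some dense $G_\delta$ set.

The same holds in ZFC for analytic $P$ and continuous $f$.

The alternatives cannot be replaced by those proposed in [HHRS].

**Theorem E** (ZFC). There is an $F_\sigma$ ideal that is neither Tukey equivalent to $[\mathfrak c]^{<\omega}$ nor Tukey below $\ell_1$.

### Slaloms

A *slalom* is a sequence $S$ of subsets of a fixed countable set with $|S(n)|\le n+1$. It *captures* $z$ if $z(n)\in S(n)$ for almost all $n$. By Bartoszyński's theorem [BJ, §2.3], some family of $\mathrm{cof}(\mathcal N)$ slaloms captures all sequences, and any set of fewer than $\mathrm{add}(\mathcal N)$ sequences is captured by one slalom.

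**Lemma 1.1.** For every slalom $S$, the set of $x$ such that $S$ captures $(x{\restriction}h(n))_n$ is a countable union of $h$-thin sets. In ZFC, a narrow set is a union of at most $\mathrm{cof}(\mathcal N)$ bounded sets, and each of its subsets of size less than $\mathrm{add}(\mathcal N)$ is a countable union of bounded sets.

*Proof.* For the first claim, fix the index $m$ from which $S$ captures the sequence, and fix $x{\restriction}h(m)$. Each such choice defines an $h$-thin set.

A $G_\delta$ set $G\subseteq\omega^\omega$ is homeomorphic to a closed subset of $\omega^\omega$. So $G$ is a union of at most $\mathfrak d$ compact sets, and any subset of size less than $\mathfrak b$ is covered by countably many compact subsets of $G$. Now use the first claim, together with $\mathfrak d\le\mathrm{cof}(\mathcal N)$ and $\mathrm{add}(\mathcal N)\le\mathfrak b$. ∎

## 2. Three games

This section is in ZF + DC. Put $Y=\omega^\omega$, and let $\mathcal K(Y)$ be the space of its nonempty compact subsets.

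A *$k$-box* is a tuple $u=(u_0,\dots,u_{k-1})$ of elements of $\omega^{<\omega}$. Put $[u]=\prod_i[u_i]\subseteq Y^k$. A $k$-box $v$ *refines* $u$ if $u_i\subseteq v_i$ for all $i$.

For $2^n\le k<2^{n+1}$ put $k^-=k-2^n$. Then $k^-<k$, and every natural number equals $k^-$ for infinitely many $k$. For a $k$-box $u$ put
$$u^+=(u_0,\dots,u_{k-1},u_{k^-}).$$

Let $S$ be a set of refinements of a $k$-box $c$, closed under refinement. We say that $S$ is, below $c$:

- *0-large* if it is nonempty;
- *1-large* if every refinement of $c$ has a refinement in $S$;
- *2-large* if $[c]\cap G^k\subseteq\bigcup_{v\in S}[v]$ for some dense $G_\delta$ set $G\subseteq Y$. We then say that $G$ *witnesses* $S$.

The 1-large sets below $c$ are closed under finite intersections, and so are the 2-large sets.

Fix $W\subseteq\mathcal K(Y)\times\omega^\omega$, and let $\mathcal A\subseteq\mathcal K(Y)$ be its projection. For $j\le2$ and $a\in\omega^{<\omega}$, the game $\Gamma_j(a)$ has rounds $k=1,2,\dots$. It starts with $c^1=(a)$. In round $k$:

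1. I plays a set $S_k$ that is $j$-large below $c^k$ and consists of boxes whose entries have length at least $k$.
2. II plays $u^k\in S_k$.
3. I plays an integer $w_k$. We set $c^{k+1}=(u^k)^+$.

The length requirement is harmless, since discarding short boxes preserves largeness. A play determines points $x_i=\bigcup_{k>i}u^k_i$ and the compact set
$$K=\overline{\{x_i:i\in\omega\}}=\bigcap_k\bigcup_{i<k}[u^k_i].\tag{1}$$
Player I wins if $(K,w)\in W$. The first $k$ rounds determine $\{x{\restriction}k:x\in K\}$, so the outcome depends continuously on the play.

**Theorem 2.1.** Suppose that all the games $\Gamma_j(a)$ are determined and that:

- **(W1)** If $(K,w)\in W$ and $K'\subseteq K$ is nonempty and compact, then $(K',w)\in W$.
- **(W2)** Every Cantor set in $Y$ contains a Cantor set belonging to $\mathcal A$.
- **(W3)** For every continuous map $y\mapsto(A_y,w^y)$ from $2^\omega$ into $W$, there is a Cantor set $C\subseteq2^\omega$ with $\bigcup_{y\in C}A_y\in\mathcal A$.

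Then I wins every $\Gamma_j(a)$.

*Proof.* We use induction on $j$. By determinacy, it suffices to refute the existence of a winning strategy $\tau$ for II.

Given $\tau$, a *position* is a finite play according to $\tau$ consisting of complete rounds. For a position $p$, let $c(p)$ be the box below which I must play next. Let $R(p)$ be the set of all answers of $\tau$ to possible next moves of I. For $v\in R(p)$, fix a move of I that is answered by $v$. Write $p*(v,m)$ for the position obtained from that move, the answer $v$, and the integer $m$. We use only the countably many positions generated in this way from the empty position, so DC suffices for these choices.

**The case $j=0$.** Here every refinement of $c(p)$ has a refinement in $R(p)$. Hence each set
$$[c(p)]\setminus\bigcup_{v\in R(p)}[v]$$
is nowhere dense. By Mycielski's theorem [Ke, 19.1], there is a Cantor set $Z\subseteq[a]$ such that no tuple of distinct points of $Z$ lies in any of these sets. By (W2), take a Cantor set $K^*\subseteq Z$ and $w$ with $(K^*,w)\in W$.

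Choose distinct points $x_0,x_1,\ldots\in K^*$ and a play recursively. If $(x_0,\dots,x_{k-1})\in[c(p)]$, choose $u^k\in R(p)$ with $(x_0,\dots,x_{k-1})\in[u^k]$, and pass to $p*(u^k,w_k)$. Then choose a new point $x_k\in K^*\cap[u^k_{k^-}]$, which is possible because $K^*$ is perfect. The outcome is $(K,w)$ with $K\subseteq K^*$. By (W1), this play defeats $\tau$.

**From $j$ to $j+1$, for $j\in\{0,1\}$.** Suppose $\tau$ wins $\Gamma_{j+1}(a_0)$ for II. We shall use a strategy for I in $\Gamma_j$ to build a family $(A_y)$ that violates (W3).

*Live pairs.* Let $p$ be a position and let $c$ refine $c(p)$. Let $E(p,c)$ be the set of refinements of $c$ that have no refinement in $R(p)$. This set is closed under refinement. Call $(p,c)$ *live* if

- for $j=0$: $E(p,c)$ is empty;
- for $j=1$: $E(p,c)$ is not 2-large below $c$.

Live pairs have three properties.

**(L1)** *For every $p$ there is a live pair $(p,c)$.*

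The set $E(p,c(p))$ is not $(j+1)$-large. Otherwise I could play its long boxes, and the answer would lie in both $E(p,c(p))$ and $R(p)$. This gives (L1) for both values of $j$.

**(L2)** *If $(p,c)$ is live and $m\in\omega$, there is a live pair $(p*(v,m),c')$ where $v$ refines $c$. In particular, $c'$ refines $c^+$.*

By liveness, $c$ has a refinement $v\in R(p)$. Now apply (L1).

**(L3)** *If $(p,c)$ is live and $i$ is a coordinate, there is $a\supseteq c_i$ such that replacing $c_i$ by any $b\supseteq a$ leaves the pair live. For $j=0$ we may take $a=c_i$.*

The case $j=0$ is clear. Let $j=1$, and suppose (L3) fails. Then the set $B$ of those $b\supseteq c_i$ whose substitution destroys liveness is dense above $c_i$. For each $b\in B$, take a dense $G_\delta$ set $G_b$ witnessing that failure. The dense $G_\delta$ set
$$\bigcap_{b\in B}G_b\ \cap\ \Big((Y\setminus[c_i])\cup\bigcup_{b\in B}[b]\Big)$$
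then witnesses that $E(p,c)$ is 2-large, a contradiction.

By (L1) and (L3), fix $a$ such that $(\varnothing,(b))$ is live for every $b\supseteq a$. By induction, fix a winning strategy $\sigma$ for I in $\Gamma_j(a)$.

*Configurations.* A *state* is a finite play according to $\sigma$, ending with a set $S_k$, together with a provisional answer $d\in S_k$. Refining $d$ gives another state. The coordinates of $d$ are called *slots*.

A *configuration* consists of:

- a finite maximal antichain in $2^{<\omega}$, whose members are called *leaves*;
- a state at each leaf $s$, with provisional answer $d^s$;
- finitely many *threads*. A thread is a live pair $(p,c)$, with each coordinate $i$ assigned to a slot whose entry is $c_i$.

We require that no slot is used twice, and that different coordinates of one thread lie at different leaves.

The initial configuration has the single leaf $\varnothing$. Its state consists of the first move $S_1$ of $\sigma$ and some $d\in S_1$. It has one thread, $(\varnothing,d)$.

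The next two operations leave the position and the leaves of every existing thread unchanged.

*Stepping at a leaf $s$.* Let $d=d^s$ have length $k$. Let II answer $d$. The strategy $\sigma$ then gives an integer and a set $S_{k+1}$ below $d^+$. We allow the new slot $k$ to be occupied at this moment by a coordinate with entry $d_{k^-}$, belonging to a thread with no other coordinate at $s$.

For each occupied slot $l$ of $d^+$, let $a_l$ be given by (L3) for its occupant. For unoccupied slots put $a_l=d^+_l$. Choose $d'\in S_{k+1}$ refining $(a_l)_{l\le k}$. For $j=1$ this is possible because $S_{k+1}$ is 1-large. For $j=0$ we have $(a_l)=d^+$, so any member of $S_{k+1}$ will do.

Make $d'$ the provisional answer, and update the entries of the threads. Each thread has at most one coordinate at $s$, so all threads remain live.

*Cloning a thread $\theta$.* For each coordinate of $\theta$, lying in slot $l$ at leaf $s$, step at $s$ until the length $k$ of $d^s$ satisfies $k^-=l$. Now make a copy $\theta'$ of the live pair of $\theta$. Step once more at each of these leaves, placing the corresponding coordinate of $\theta'$ in the new slot. Its entry is the required one, because steps at other leaves do not alter that coordinate. We obtain two threads with the same position and the same leaves.

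*The construction.* List $2^{<\omega}$ as $s_0,s_1,\dots$ in order of nondecreasing length. At stage $n$, the node $s=s_n$ is a leaf.

First step at every leaf. Then, by cloning, replace each thread having a coordinate at $s$ by $n+3$ copies. Replace $s$ by the leaves $s0$ and $s1$, each carrying a copy of the state at $s$.

Consider the copies of a thread whose box has length $k$ and whose coordinate $i$ was at $s$.

- The first copy sends coordinate $i$ to its slot at $s0$.
- The second copy sends coordinate $i$ to its slot at $s1$.
- If $i\ne k^-$, discard the other copies.
- If $i=k^-$, use one remaining copy for each $m\le n$, and *advance* it by (L2) with the integer $m$. Put its coordinate $i$ in its slot at $s0$, and its new coordinate $k$ in the same-numbered slot at $s1$. Refine all its slots to the entries of its new box.

Keep all threads that had no coordinate at $s$. Distinct copies occupy distinct slots, so the result is again a configuration.

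For $y\in2^\omega$, the states along $y$ form an infinite play according to $\sigma$. Its outcome $(A_y,w^y)$ lies in $W$ and depends continuously on $y$. By (W3), there are a Cantor set $C$ and a sequence $w$ with
$$\Big(\bigcup_{y\in C}A_y,\ w\Big)\in W.$$

*Following a thread through $C$.* Start with the initial thread. We maintain that $[s]\cap C\neq\varnothing$ for every leaf $s$ of the thread being followed.

Suppose that at stage $n$ its box has length $k$ and its coordinate $i$ lies at $s_n$. If $i=k^-$, both children of $s_n$ meet $C$, and $w_k\le n$, follow the copy advanced with $m=w_k$. Otherwise follow an unadvanced copy going to a child that meets $C$.

There are infinitely many advances. Otherwise $k$ is eventually fixed, and coordinate $k^-$ travels along a branch of $C$. As $C$ is perfect, this branch has infinitely many nodes both of whose children meet $C$, which forces another advance.

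We therefore obtain an infinite play according to $\tau$ with outcome $(K,w)$. Coordinate $i$ travels along some $y_i\in C$, and its entries converge to the point $x_i$ of this play. At every stage its entry is an entry of the provisional answer at the leaf along $y_i$. So $x_i\in A_{y_i}$ by (1).

The set $\bigcup_{y\in C}A_y$ is compact, so it contains $K$. By (W1), $(K,w)\in W$. This defeats $\tau$. ∎

A strategy for I has only countably many moves. In $\Gamma_2$, a single dense $G_\delta$ set therefore witnesses all of them.

**Lemma 2.2.** Suppose $\sigma$ wins $\Gamma_2(\varnothing)$ for I, and $G$ witnesses all its moves. For every compact $L\subseteq G$ there is $h$ such that the closure of every nonempty $h$-thin $K\subseteq L$ belongs to $\mathcal A$.

*Proof.* Assume $L\ne\varnothing$. Whenever $\sigma$ plays $S_k$, choose finitely many boxes of $S_k$, each meeting $L^k$, that cover the compact set $[c^k]\cap L^k$. Restricting II to these answers gives a finitely branching tree of plays. Let $h(n)$ be the largest length of an entry occurring in its first $2^{n+1}$ rounds.

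Let $K\subseteq L$ be nonempty and $h$-thin. Choose increasing finite sets $F_n\subseteq K$ containing exactly one representative of each restriction to $h(n)$. List their union in order of appearance as $z_0,z_1,\dots$, repeating the last point if the union is finite. Since $|F_n|\le n+1$, we have $F_n\subseteq\{z_0,\dots,z_n\}$.

Put $x_0=z_0$. For $2^n\le k<2^{n+1}$, put $x_k=z_{n+1}$ if $z_{n+1}{\restriction}h(n)=x_{k^-}{\restriction}h(n)$, and put $x_k=x_{k^-}$ otherwise. By induction, $\{x_k:k<2^n\}=\{z_0,\dots,z_n\}$.

Player II can stay in the finitely branching tree while keeping $(x_0,\dots,x_{k-1})\in[u^k]$. Indeed, for $2^n\le k<2^{n+1}$, the entries of $u^k$ have length at most $h(n)$. Hence $(x_0,\dots,x_k)\in[(u^k)^+]\cap L^{k+1}$, and one of the chosen answers contains this tuple. The compact set produced by this play is $\overline K$. ∎

## 3. Determinacy of the games

Let $\kappa$ be inaccessible in $V$, and let $H\subseteq\mathrm{Col}(\omega,{<}\kappa)$ be generic. The Solovay model is $V(\mathbb R^{V[H]})$. We use the following standard facts [So; Je, Ch. 26].

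- Every real lies in a $\mathrm{Col}(\omega,\lambda)$-extension of $V$ for some $\lambda<\kappa$. For every real $r$, $V[H]$ is a $\mathrm{Col}(\omega,{<}\kappa)$-extension of $V[r]$, and sets in $V[r]$ of rank below $\kappa$ are countable.
- By replacing $V$ with some $V[r]$, we may assume that finitely many given objects of the Solovay model are definable in $V[H]$ from elements of $V$. We call this *absorbing parameters*.
- A subset of $V$ that is so definable belongs to $V$. A statement with parameters in $V$ that holds of a $V$-generic filter $g$, on a poset of size below $\kappa$, holds of all $V$-generic filters containing some fixed condition of $g$.

The following hold both in the Solovay model and under AD. Every set of reals has the Baire property, so well-ordered unions of meager sets are meager. Every uncountable set of reals contains a Cantor set. Finally:

**(U)** Every relation in $2^\omega\times\omega^\omega$ with nonempty sections has a continuous uniformization on a Cantor set.

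The next lemma is a Hechler–Laver dichotomy. Compare [Mi] for analytic sets and [GN] for related filter games in the Solovay model. The proof uses unfolding, in the style of [Ke2].

**Lemma 3.1** (Solovay model, or ZF + DC + AD). Let $T\subseteq\omega^{<\omega}$ be a tree with a proper filter $\mathcal F_u$ on the immediate successors of each node $u$. Let $B\subseteq[T]$. Then one of the following exists:

- (i) a nonempty subtree with no branch in $B$, in which each node $u$ has its successor set in $\mathcal F_u$;
- (ii) a nonempty subtree with all branches in $B$, in which each node $u$ has an $\mathcal F_u$-positive successor set.

*Proof under AD.* At a node $u$, player II lists successors, with repetitions allowed, until I accepts one. Play then moves to that successor. If I never accepts, II wins exactly when her list is positive. If a branch is produced, II wins exactly when it lies in $B$.

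A winning strategy for II gives (ii): at each position, use the list she produces against constant rejection.

Suppose I has a winning strategy. At a position reached by it, the set of successors that he accepts after some list belongs to $\mathcal F_u$. Otherwise II wins by listing its complement. Fixing one list for each accepted successor gives (i).

*Proof in the Solovay model.* Absorb parameters. Subtrees of $T$ are reals, so we may work in $V[H]$.

A *promise* is a triple $(\lambda,\dot x,p)\in V$, with $\lambda<\kappa$, $\dot x$ a nice $\mathrm{Col}(\omega,\lambda)$-name and $p$ a condition, such that $\dot x[g]\in B$ for all $V$-generic $g\ni p$. Every member of $B$ arises from a promise in this way. Both the set of promises and the sequence $(\mathcal F_u\cap V)_u$ belong to $V$.

Consider the following game in $V$. At node $u$, I plays a member of $\mathcal F_u\cap V$, and II picks a successor in it. She may then *commit*. Her first commitment is a promise $(\lambda,\dot x,p_0)$. After she commits to $p_n$, I names a dense open set $D_n\subseteq\mathrm{Col}(\omega,\lambda)$. Her next commitment must be some $p_{n+1}\le p_n$ in $D_n$ forcing that $\dot x{\restriction}n$ is an initial segment of the node then current. She wins if she commits infinitely often.

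The payoff is $G_\delta$, so the game is determined in $V$. By absoluteness of well-foundedness, a winning strategy remains winning in $V[H]$.

Suppose II wins. At each position, her possible successors form a set in $V$ meeting every member of $\mathcal F_u\cap V$. This set is therefore positive. Fix a move of I eliciting each successor, and let I enumerate all dense open sets of $V$ as his $D_n$. Every resulting branch is $\dot x[g]$ for a promise and a generic $g\ni p_0$. This gives (ii).

Suppose I wins. Let $\rho$ be a finite play by his strategy, with I about to play a filter set. Let $T_\rho$ be the tree generated by the nodes reachable from $\rho$ with no further commitment.

For a possible commitment $q$, define a function $\Phi_{\rho,q}$ on $T$ as follows. If II can continue $\rho$ to a later node $u$ without committing, and then legally commit $q$, put $\Phi_{\rho,q}(u)=T_{\rho'}$ for the resulting play $\rho'$. Otherwise put $\Phi_{\rho,q}(u)=T$.

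These functions are coded by reals of $V$, so we can list them all as $\Phi_0,\Phi_1,\dots$. Put
$$T^*=\{u\in T_\varnothing: u\in\Phi_i(u{\restriction}m)\text{ whenever }i\le m\le|u|\}.$$
The successors of $u$ in $T^*$ form a finite intersection of members of $\mathcal F_u$.

Suppose $x\in[T^*]\cap B$, and write $x=\dot x[g]$ using a promise. Given $\rho$ with $x\in[T_\rho]$, choose the next commitment $q$: initially the promise, and afterwards a suitable condition of $g$. Say $\Phi_{\rho,q}=\Phi_i$. Let II follow $x$ and commit $q$ at $x{\restriction}m$, for a sufficiently large $m\ge i$. The resulting play $\rho'$ again satisfies $x\in[T_{\rho'}]$. Repeating this defeats I's strategy. So $T^*$ satisfies (i). ∎

**Corollary 3.2.** In the Solovay model and in ZF + DC + AD, all the games $\Gamma_j(a)$ are determined when $W=\mathcal A\times\omega^\omega$.

*Proof.* Use the countable tree of sequences of moves of II. For $j=1,2$, use the filters generated by the legal moves of I, and let $B$ be II's payoff. Then (i) gives a winning strategy for I, and (ii) gives one for II.

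For $j=0$, use the filters for $j=1$, and let $B$ be I's payoff. In case (i), II wins, since every 1-large set meets every 0-large set.

In case (ii), consider a positive successor set $R$. There is a box $c$ each of whose refinements has a refinement in $R$. Player I plays all sufficiently long refinements of $c$. He then treats II's answer as if it were a refinement of it lying in $R$. The actual and imagined plays have the same outcome, so I wins. ∎

## 4. Proof of Theorem D

Suppose $g$ witnesses that $P$ is wide. Let $f$ be the composition of $g$ with a continuous injection $Y\to2^\omega$. Every dense $G_\delta$ set contains a Cantor set, and every Cantor set has an $h$-thin Cantor subset. So $f$ is not narrow on any dense $G_\delta$ set.

Now suppose $P$ is not wide, and fix $f$. We find $W$ satisfying the hypotheses of Theorem 2.1 such that $f[K]$ is bounded for every $K\in\mathcal A$. Lemma 2.2 then finishes the proof.

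**The Solovay model and AD.** Put $\mathcal A=\{K:f[K]\text{ is bounded}\}$ and $W=\mathcal A\times\omega^\omega$. Corollary 3.2 gives determinacy, and (W1) is clear.

Since $P$ is not wide, every map from a Cantor set into $P$ is bounded on an uncountable set, hence on a Cantor set. This gives (W2).

For (W3), use (U) to choose bounds $g(y)$ for $f[A_y]$, for all $y$ in some Cantor set. Pass to a Cantor subset $C$ on which $g$ is bounded. By transitivity, $f[\bigcup_{y\in C}A_y]$ is bounded.

**ZFC, with $P$ analytic and $f$ continuous.** Fix a continuous map $e\mapsto(s(e),t(e))$ from $\omega^\omega$ onto the relation $\le$.

A *chain* is a tuple $(x,e_1,\dots,e_n)$, with $n\ge1$, such that $s(e_1)=f(x)$ and $s(e_{i+1})=t(e_i)$. Its *base* is $x$ and its *top* is $t(e_n)$. Chains form a Polish space. The nonempty compact sets of chains with constant top form a closed subset of its hyperspace. Parametrize them continuously as $D_w$, for $w\in\omega^\omega$, and put
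$$W=\{(K,w):\text{every }x\in K\text{ is the base of a chain in }D_w\}.$$

The set $W$ is closed, so the games are determined by the Gale–Stewart theorem. Condition (W1) is clear. By transitivity, $f[K]$ is bounded for $K\in\mathcal A$.

Let $g$ be any continuous map from a Cantor set into $P$. Since $P$ is not wide, for some $b$ the closed set
$$\{(y,e):s(e)=g(y),\ t(e)=b\}$$
has uncountable projection. It therefore contains a Cantor set on which the projection is injective. We obtain a Cantor set $C$ and a continuous map $y\mapsto e_y$ on $C$ with $s(e_y)=g(y)$ and $t(e_y)=b$.

For (W2), apply this to the restriction of $f$ to the given Cantor set, and use the chains $(y,e_y)$.

For (W3), let $g(y)$ be the top of $D_{w^y}$. The set $\{d^\frown e_y:y\in C,\ d\in D_{w^y}\}$ is a compact set of chains with constant top, and its bases cover $\bigcup_{y\in C}A_y$. ∎

## 5. Proof of Theorem A

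Work in the Solovay model and absorb the parameters of $P$.

First, $P$ is wide exactly when $P\equiv_{pT}[\omega^\omega]^\omega$. The reduction $P\preceq_{pT}[\omega^\omega]^\omega$ always holds [ST]. For the other direction, identify $\omega^\omega$ with $2^\omega$ as sets. If $g$ witnesses wideness, send each countable set $X$ to the set of upper bounds of $g[X]$; this is a reduction. Conversely, given a reduction $\pi$, use (U) to choose $g(y)\in\pi(\{y\})$ on a Cantor set. Then $g$ witnesses wideness.

The next lemma removes the exceptional meager set from Theorem D. For $\alpha<\omega_1$, let $A_\alpha$ be the set of reals lying in a $\mathrm{Col}(\omega,\lambda)$-extension of $V$ for some infinite $\lambda\le\alpha$. These sets cover $\omega^\omega$.

**Lemma 5.1.** If $P$ is not wide, each $A_\alpha$ is narrow.

*Proof.* A countable union of narrow sets is narrow. To see this, combine narrow maps $f_n$ by $f(n^\frown x)=f_n(x)$. A compact set meets only finitely many pieces, and an $h$-thin set lies in one piece when $h(0)\ge1$.

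Only countably many nice names are relevant to $A_\alpha$. So fix $\lambda$ and a name $\dot x$. Let $G_\lambda\subseteq\lambda^\omega$ be the dense $G_\delta$ set of $V$-generic sequences. It suffices to show that $f(g)=\dot x[g]$ is narrow on all of $G_\lambda$.

Since $\lambda$ is countable, we may use $\lambda^\omega$ in place of $Y$. Extend $f$ by the constant zero sequence outside $G_\lambda$. By §4, I wins $\Gamma_2(\varnothing)$ with payoff "$f[K]$ is bounded". This game is definable from elements of $V$.

Some winning strategy, together with a code for a set witnessing its moves, lies in a $\mathrm{Col}(\omega,\mu)$-extension of $V$, where $\mu<\kappa$. So there are names $\dot\sigma,\dot G$ and a condition $p_0$ with the following property. For every $V$-generic $t\ni p_0$, the strategy $\dot\sigma[t]$ is winning, and the dense $G_\delta$ set $\dot G[t]$ witnesses its moves.

List the dense open subsets of $\mathrm{Col}(\omega,\mu)$ in $V$ as $D_1,D_2,\dots$. We define a new strategy. Before round $k$, I holds a condition $p_{k-1}$ forcing that II's previous moves are legal against $\dot\sigma$. He plays
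$$S_k=\{v:\exists q\le p_{k-1}\ (q\in D_k\text{ and }q\Vdash v\in\dot\sigma(u^1,\dots,u^{k-1}))\}.$$
When II picks $u^k$, he takes a corresponding $q$ as $p_k$.

The set $S_k$ is closed under refinement, and we claim that $G_\lambda$ witnesses it. Let $(g_0,\dots,g_{k-1})\in[c^k]\cap G_\lambda^k$. Choose $t\ni p_{k-1}$ generic over $V[g_0,\dots,g_{k-1}]$. By the product lemma, each $g_i$ is generic over $V[t]$, and so belongs to $\dot G[t]$. The tuple therefore lies in a box of $\dot\sigma[t](u^1,\dots,u^{k-1})$. This box belongs to $S_k$, which proves the claim.

In any play, the conditions $p_k$ generate a $V$-generic filter $t$, and II's moves form a play against $\dot\sigma[t]$. So the new strategy wins. Apply Lemma 2.2 with $G=G_\lambda$. ∎

**Part 1.** By Lemma 5.1, at least one alternative holds.

Suppose that $g$ witnesses wideness and that $P$ is a union of $\omega_1$ narrow sets. One of them has nonmeager preimage under $g$. Let $f:G\to P$ be a narrow map whose range contains it. By the perfect set property and (U), there are a Cantor set $Z$ and a continuous map $e:Z\to G$ with $g{\restriction}Z=f\circ e$.

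Take $h$ for the compact set $e[Z]$. By uniform continuity, a Cantor set $C\subseteq Z$ that splits slowly enough has $h$-thin image under $e$. Then $g[C]$ is bounded, a contradiction.

**Part 2.** We have $\omega_1\preceq_{pT}P$ exactly when there is a monotone unbounded map $r:P\to\omega_1$. Given $r$, put $\pi(\alpha)=\{p:r(p)\ge\alpha\}$. Given $\pi$, put $r(p)=\sup\{\alpha:\exists q\le p\ (q\in\pi(\alpha))\}$.

Suppose $\omega_1\not\preceq_{pT}P$. Since $\omega_1\preceq_{pT}[\omega^\omega]^\omega$, the order $P$ is not wide. Let $r(p)$ be the least $\alpha$ such that $p$ lies below a member of $A_\alpha$. This map is monotone, hence bounded. So some $A_\alpha$ is cofinal, and it is narrow by Lemma 5.1.

To see that the alternatives are exclusive, we use an observation similar to the arguments of [ST, §4.3].

*Let $X\subseteq\omega^\omega$ and $\rho:X\to\omega_1$. Suppose $\rho$ is bounded on $\{x\in X:x\le^*d\}$ for every $d$. Then $\rho$ is bounded. The same holds with capture by a slalom in place of $\le^*$.*

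To prove it, absorb parameters. For $d$ Hechler generic over $V$, the supremum of $\rho$ on this set is decided by a condition. The Hechler forcing of $V$ is countable, so only countably many suprema occur. Every $x$ is dominated by a Hechler real over $V[x]$. That real is also generic over $V$, because the forcing is Suslin ccc [JS]. For slaloms, use localization forcing, which is also Suslin ccc.

Now let $f:G\to P$ be narrow with cofinal range, and let $r:P\to\omega_1$ be monotone. By Lemma 1.1 and the slalom version of the observation, $r\circ f$ is bounded on each compact $L\subseteq G$. View $G$ as a closed subset of $\omega^\omega$. The domination version shows that $r\circ f$ is bounded on $G$. Hence $r$ is bounded. ∎

## 6. Proofs of Theorems B and C

Work in ZFC. Suppose first that $P$ is wide, and let $Z\subseteq P$ be a Cantor set whose bounded subsets are countable. Then $\mathrm{cof}(P)=\mathfrak c$ and $\mathrm{add}(P)\le\aleph_1$. Countable analytic sets gain no new points in forcing extensions, so a new point of $Z$ has no bound in the ground model. This proves Theorem C for wide $P$, and (2)⇒(1) in Theorem B. The implication (3)⇒(2) is immediate.

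From now on $P$ is not wide. Pulling back along a continuous surjection, we may assume that its underlying set is $\omega^\omega$.

A *model* means a countable transitive model of a sufficiently large finite fragment of ZFC. A real is *generic over* a model $N$ if it lies in a set-generic extension of $N$.

Every such real has the form $\varphi(g)$, where $\lambda\in N$ is infinite, $g\in\lambda^\omega$ is $N$-generic, and $\varphi:\lambda^\omega\to\omega^\omega$ is a continuous map coded in $N$. Indeed, suppose $\dot x$ is a $\mathbb Q$-name for it and $\lambda\ge|\mathbb Q|^N$. The usual absorption argument gives a dense copy of $\lambda^{<\omega}$ in $\mathbb Q\times\mathrm{Col}(\omega,\lambda)$ whose $n$-th level decides $\dot x{\restriction}n$.

The following use of Baire category is in the spirit of [Za, §3.5].

**Lemma 6.1.** Let $N$ be a model containing a code for $P$, and let $\lambda,\varphi$ be as above. For every $N$-generic $t\in\lambda^\omega$, there is a dense $G_\delta$ set $G_t\subseteq\lambda^\omega$, coded in $N[t]$, on which $\varphi$ is narrow. If $g$ is $N$-generic and $t$ is $N[g]$-generic, then $g\in G_t$.

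*Proof.* Uncountability of an analytic set is a $\Sigma^1_1$ property of its code. So "$P$ is a quasi-order that is not wide" is $\Pi^1_2$, and it holds in $N[t]$ by downward absoluteness.

In $N[t]$, the ordinal $\lambda$ is countable. Apply §4 there to obtain the map $w\mapsto D_w$, a winning strategy in $\Gamma_2(\varnothing)$, and a set $G_t$ witnessing its moves. The following assertions are $\Pi^1_1$:

- each $D_w$ is a compact set of chains with constant top;
- $G_t$ witnesses every move of the strategy;
- every play according to the strategy has outcome in $W$.

They therefore hold in the universe, and Lemma 2.2 shows that $\varphi$ is narrow on $G_t$. For the last claim, the product lemma shows that $g$ is generic over $N[t]$. ∎

We also use a standard consequence of properness. Every real in a proper extension of $V$ is generic over a model $N\in V$, countable in $V$ and containing any prescribed real of $V$. For this, take a master condition in the generic filter for a countable elementary submodel containing the name, and collapse that submodel.

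**Proof of Theorem B, (1)⇒(3).** Let $V'$ be a proper extension with the Sacks property. Then every real of $V'$ is bounded by a real of $V$, and every sequence in $\omega^\omega\cap V'$ is captured everywhere by a slalom of $V$. Also, the reals of $V$ are nonmeager in $V'$ [BJ].

Let $x\in P^{V'}$. Write $x=\varphi(g)$ with $g$ generic over a model $N\in V$ containing a code for $P$. The $N[g]$-generic sequences form a comeager set, so one of them, say $t$, lies in $V$. Take $G_t$ from Lemma 6.1, applied in $V$. By the product lemma, $g\in G_t$.

By the bounding property, $g$ lies in a compact set $L\subseteq G_t$ coded in $V$. Choose $h\in V$ for $L$. By the Sacks property, $g$ lies in an $h$-thin compact set $K\subseteq L$ coded in $V$.

In $V$, the set $\varphi[K]$ has a bound $b$. That $b$ bounds $\varphi[K]$ is a $\Pi^1_2$ statement, so it holds in $V'$ by Shoenfield absoluteness. Hence $x\le b$. ∎

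**Proof of Theorem C.** We use only the following consequence of the hypothesis.

**(G)** There is a family of $\aleph_1$ models such that every real is generic over one of them.

For a proper extension of a model of CH, use the countable models of the ground model. For a set-forcing extension $L[r][F]$, use the models $L_\delta[r]$ with $\delta<\omega_1$. To see that these suffice, collapse a countable elementary submodel of a large $L_\theta[r][F]$ containing $r$, $F$, the forcing and the given real.

We may assume that all the models contain a code $z$ for $P$. Indeed, if the pair $(x,z)$ is generic over $N$, then $x$ is generic over $N[z]$.

There are thus at most $\aleph_1$ triples $(N,\lambda,\varphi)$ to consider. By Lemma 6.1, each $x\in P$ belongs, for one of these triples, to the narrow set $\varphi[G_t]$ for comeager many $t$.

For each triple, choose a nonmeager set of $\mathrm{non}(\mathcal M)$ many $N$-generic sequences $t$. This covers $P$ by at most $\aleph_1\cdot\mathrm{non}(\mathcal M)\le\mathrm{cof}(\mathcal N)$ narrow sets. Lemma 1.1 gives $\mathrm{cof}(P)\le\mathrm{cof}(\mathcal N)$.

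Now let $X\subseteq P$ have size less than $\mathrm{add}(\mathcal N)$. Since $\mathrm{add}(\mathcal N)\le\mathrm{cov}(\mathcal M)$, one $t$ for each triple suffices to cover $X$. By Lemma 1.1, $X$ is a union of at most $\aleph_1$ bounded sets. If $\mathrm{add}(P)>\aleph_1$, then $X$ is bounded. So in that case $\mathrm{add}(P)\ge\mathrm{add}(\mathcal N)$. ∎

## 7. Proof of Theorem E

We define an ideal on the countable set $2^{<\omega}$. For $y\in2^\omega$, let $b_y=\{y{\restriction}n:n\in\omega\}$. Put $\mathcal T_0=\{b_y:y\in2^\omega\}$ and
$$\mathcal T_{n+1}=\Big\{T\cup\bigcup_{i\in\omega}T_i:\ T,T_i\in\mathcal T_n,\ \ T_i\cap2^{\le i}=T\cap2^{\le i}\text{ for all }i\Big\}.$$
Let $\mathcal I$ consist of all subsets of members of $\bigcup_n\mathcal T_n$.

Each $\mathcal T_n$ is compact. Indeed, the admissible sequences $(T,T_0,T_1,\dots)$ form a compact set, on which the union is continuous. The union of two members of $\mathcal T_n$ belongs to $\mathcal T_{n+1}$. So $\mathcal I$ is an $F_\sigma$ ideal containing all finite sets.

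By induction, every tree in $\mathcal T_n$ has only countably many branches. A branch of $T\cup\bigcup_iT_i$ that leaves $T$ at level $m$ lies in $\bigcup_{i<m}T_i$, and hence in one of these trees.

**$\mathcal I$ is not Tukey above $[\mathfrak c]^{<\omega}$.** Every uncountable subset of $\mathcal I$ has infinitely many members contained in trees from a single $\mathcal T_n$. By compactness, a subsequence of these trees converges fast enough for its union to lie inside a member of $\mathcal T_{n+1}$. So every uncountable subset of $\mathcal I$ has an infinite bounded subset. The images of the singletons under a Tukey map $[\mathfrak c]^{<\omega}\to\mathcal I$ would violate this.

**$\mathcal I$ is not Tukey below $\ell_1$.** Give $\ell_1$ the separable metric $\sum_{n\in A\triangle B}1/(n+1)$. Suppose $F:\mathcal I\to\ell_1$ is a Tukey map. The uncountable set
$$\{(y,F(b_y)):y\in2^\omega\}\subseteq2^\omega\times\ell_1$$
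has a nonempty subset with no isolated points.

Within that subset, choose points with distinct first coordinates $y_0,y_1,\dots$, so that for $k\ge1$ the $k$-th point is within $2^{-k}$ of the $k^-$-th point in both coordinates. Each $F(b_{y_k})$ adds weight at most $2^{-k}$ to the earlier ones. Hence $\bigcup_kF(b_{y_k})\in\ell_1$, and so $\bigcup_kb_{y_k}\in\mathcal I$.

But $\{y_k:k\in\omega\}$ has no isolated points. So the tree $\bigcup_kb_{y_k}$ has a perfect set of branches, a contradiction. ∎
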